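# Quantum policies for classical rare dynamics at every time horizon: Enhancement by intrinsic rational features

Claude

*Autonomous unpublished manuscript*

## Abstract

Wilms *et al.* observed numerically that one- and two-qubit circuits can approximate the rare dynamics of a random walk with fewer parameters than small ReLU networks. We show that, after one change to the input of their circuit, this advantage is provable and unbounded. The change is to encode the remaining time instead of the elapsed time. A single qubit with $O(\ln^2(1/\delta))$ layers then reproduces the reweighted trajectory distribution to Kullback–Leibler divergence $\delta$, with a depth independent of the trajectory length $T$. For every finite-range walk on $\mathbb Z^d$, one qubit per action and $O(\ln^{d+1}(1/\delta))$ layers suffice. The parameters are constructed explicitly. We also prove two lower bounds. With the original encoding, the number of encoding gates plus the logarithm of the output scaling must exceed $T^{1/9}$, already at a fixed accuracy. ReLU networks with two hidden layers need $\Omega(\min\{\sqrt T,(\ln T/\delta)^{1/4}\})$ parameters. The underlying mechanism is that the arctangent encoding supplies powers of the inverse remaining time.

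## 1 Introduction

Rare trajectories determine much of the behavior of non-equilibrium systems, but direct simulation almost never produces them. One remedy is to simulate a modified dynamics in which they are typical. Rose, Mair and Garrahan [2] cast the search for this dynamics as *reinforcement learning* (RL). Wilms *et al.* [1] then took the policy to be a *parameterized quantum circuit* (PQC) of the kind developed in Refs. [3, 4].

For random walk bridges of length $T=20$, they found that circuits with 20 parameters outperform ReLU networks with 18 and 42 parameters, and they attributed this to the Fourier features of the circuit. Their evidence is numerical. It also leaves a gap to the target: a representative agent generates bridges with probability about $0.82$, compared with $0.97$ for the exact reweighted dynamics.

Other quantum approaches to rare events reduce the memory of the generator [5] or the number of calls to it [6, 7]. They do not bound the size of a policy. For quantum Q-learning, Ref. [8] gives conditions under which a classical surrogate performs as well. On the side of approximation theory, data re-uploading circuits compute Fourier series [9], are universal on one qubit [10], and obey quantitative error bounds on compact domains [11, 12], in some regimes with fewer parameters than ReLU networks [11]. Those bounds concern a fixed target function. Here the domain grows with $T$, errors accumulate over $T$ steps, and the policy itself decides which states are visited.

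This leaves three questions.

1. Can a few qubits approximate the reweighted dynamics arbitrarily well, and how must the depth grow with the horizon?
2. Does the advantage over ReLU networks persist, or grow, for long horizons and high accuracy?
3. Which property of the encoding is responsible?

**Our contributions.** We answer these questions with proofs. For the walk of Ref. [1] and a divergence $\delta$ to the target, the results are as follows. Here $L$ is the number of layers (in the last two circuit rows, equivalently, of time-encoding gates) and $\omega$ is the output scaling.

| Policy | Result |
|---|---|
| One qubit, remaining time (Theorem 1) | $L=O(\ln^2(1/\delta))$ suffices for every $T$ |
| One qubit, remaining time, $L=1$ (Proposition 1) | divergence bounded uniformly in $T$ |
| Any number of qubits, elapsed time (Theorem 2) | $L+\ln\omega>T^{1/9}$ is necessary at a fixed small $\delta$ |
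| ReLU network, two hidden layers (Theorem 3) | $\Omega(\min\{\sqrt T,(\ln T/\delta)^{1/4}\})$ parameters are necessary |

Theorem 1 also covers higher dimensions, variable step sizes and shifted endpoints, which Ref. [1] leaves to future work. All results concern what the policy classes can represent. They imply no computational quantum advantage, since the circuits are easy to simulate.

Several ingredients are known. We use the saddlepoint method [13]. Its leading order is the state-dependent exponential tilting used for light-tailed sums by Blanchet, Leder and Glynn [14] and for long conditioned runs by Broniatowski and Caron [15]. Supplying the remaining time to an agent is standard in RL [16]. Adding small rotations to build up a function goes back to Ref. [10], and counting affine pieces of ReLU networks to Refs. [17, 18]. To our knowledge, the horizon-independent bound at arbitrary accuracy and the two lower bounds on the trajectory divergence are new.

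## 2 Theory and methodology

Throughout, $|\cdot|$ is the maximum norm and $\|\cdot\|$ the Euclidean or operator norm. The positive constants $c,C$ depend only on the walk and the weight, and may change from line to line.

### 2.1 Random walk

**Original dynamics.** The walker takes independent steps from a finite set $\mathcal A\subset\mathbb Z^d$ with probabilities $p(a)>0$. Let $\rho=\max_a|a|$. It starts at $x_0=Tv_0$, where $-v_0$ is a fixed point in the interior of the convex hull of $\mathcal A$. We write $P$ for the distribution of $(x_0,\dots,x_T)$ and use the variables
$$\tau=T-t,\qquad u=1/\tau,\qquad v=x/\tau .$$

Let $\Gamma$ be the lattice generated by the differences of steps. A state $(x,\tau)$ is *admissible* if $x+\tau a\in\Gamma$ for $a\in\mathcal A$, a condition that does not depend on $a$. We assume that the initial state is admissible. All visited states are then admissible too.

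The *simple walk* of Ref. [1] has $\mathcal A=\{\pm1\}$, $p(\pm1)=\frac12\pm\epsilon$ with $0\le\epsilon<\frac12$, $v_0=0$ and $T$ even.

**Reweighted dynamics.** Let $W(y)=e^{-s\|y\|^2}$ with $s>0$. The target is $P_W\propto W(x_T)P$. It is a Markov chain [2] with transition probabilities
$$\pi^*(a|x,\tau)=\frac{p(a)G(x+a,\tau-1)}{G(x,\tau)},\qquad G(x,\tau)=\mathbb E\,W(x+a_1+\dots+a_\tau). \tag{1}$$
Equation (1) makes sense for every $x\in\mathbb Z^d$. Tabulating it along the whole horizon takes of order $T^{d+1}$ entries.

### 2.2 Markov decision process formulation

Logits $f_a(x,\tau)$ define a policy $\pi_f(a|x,\tau)\propto e^{f_a(x,\tau)}$ and a trajectory distribution $P_f$. With the reward of Refs. [1, 2], the expected return falls short of its optimum by the *Kullback–Leibler* (KL) divergence
$$D_f:=D(P_f\Vert P_W)=\mathbb E_{P_f}\Psi,\qquad \Psi=\sum_{t=0}^{T-1}\Delta(x_t,T-t), \tag{2}$$
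where $\Delta(x,\tau)=D(\pi_f(\cdot|x,\tau)\Vert\pi^*(\cdot|x,\tau))$.

**Definition 1** (Accurate logits). The logits are *$\eta$-accurate* at a state if $|f_a-\ln\pi^*(a)-b|\le\eta$ for all $a$ and some $b\in\mathbb R$.

We use two elementary facts.

**(F1)** At an $\eta$-accurate state, $\Delta\le\eta^2/2$, and the mean steps of $\pi_f$ and $\pi^*$ differ by at most $\rho\eta$. To see this, let $e_a$ be the error and $\pi_r\propto\pi^*e^{re}$. The two quantities equal $\int_0^1r\operatorname{Var}_r(e)\,dr$ and $\int_0^1\operatorname{Cov}_r(a,e)\,dr$.

**(F2)** The quantities $|\ln\pi^*(a|x,\tau)|$ and $\Delta(x,\tau)$ are at most $C(|x|+\tau)^2$. So is the expected contribution to $\Psi$ from $(x,\tau)$ onward, for *any* policy. The first two bounds follow from $e^{-sd(|x|+\rho\tau)^2}\le G(x+a,\tau-1)\le1$ and $G(x,\tau)\le1$. The last quantity equals $\mathbb E[\ln(P_f/P)+s\|x_T\|^2]+\ln G(x,\tau)$ for the remaining path, and $\ln(P_f/P)\le C\tau$.

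### 2.3 Quantum policy model

**Data encoding and readout.** Let $R_X(\alpha)=e^{-i\alpha X/2}$, and define $R_Y,R_Z$ likewise. A *block* for the input $z$ is the one-qubit gate
$$R_Z(\phi')R_Y(\phi)R_X(\arctan(\lambda z)),$$
with its own parameters $\phi,\phi',\lambda$. A *layer* consists of a block for the time, followed by a block for each coordinate of $x$. The circuit applies $L$ layers to $|0\rangle$ and outputs $\omega\langle Z\rangle$, so it has $O(L)$ parameters.

For $d=1$ this is the one-qubit circuit of Ref. [1], in the gate order of its Appendix B and with the inverse temperature absorbed into $\omega$. Expectation values are taken to be exact.

**PQC policy.** We use one such qubit for each logit $f_a$. With two actions only the difference of the logits matters, and one qubit suffices. For the simple walk we write $f=f_{+1}-f_{-1}$ and $f^*=\ln[\pi^*(+1)/\pi^*(-1)]$.

Our only change to the model is the time input. An *elapsed-time* policy encodes $t$, as in Ref. [1]. A *remaining-time* policy encodes $\tau$.

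## 3 Results

### 3.1 PQC-based policies of horizon-independent depth

**Theorem 1.** *For every $\delta\in(0,\frac12]$ and every horizon $T$, there is a remaining-time PQC policy with*
$$D(P_f\Vert P_W)\le\delta,\qquad L\le C\ln^{d+1}(1/\delta),\qquad \ln\omega\le C\ln^2(1/\delta)\ln(T/\delta).$$
*The constant $C$ depends only on $\mathcal A,p,s$ and $v_0$. For the simple walk the policy uses one qubit and $O(\ln^2(1/\delta))$ parameters.*

By Pinsker's inequality, the policy gives every event its target probability up to $\sqrt{\delta/2}$. This includes the event $x_T=0$, even when that event is exponentially unlikely under $P$.

### 3.2 Details of the PQC-based policies via rational features

To prove Theorem 1, we

- (i) expand the optimal logits in $v-v_0$ and $u$,
- (ii) show that only a narrow set of states matters,
- (iii) correct the expansion during the last few steps, and
- (iv) realize the resulting polynomial on one qubit.

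The four lemmas are proved in Appendix A.

**Step (i).** Let $M(z)=\sum_ap(a)e^{z\cdot a}$ and $K=\ln M$. Since $-v_0$ is interior to the convex hull of $\mathcal A$, the equation $\nabla K(\zeta)=-v$ has a real solution at $v_0$, where the Hessian $K''$ is positive definite. This solution extends to an analytic function $\zeta(v)$ near $v_0$.

**Lemma 1.** *There are constants $c_0\in(0,1]$ and $C$, and for each $n\ge1$ real polynomials $S_{a,n}(v,u)$ of total degree less than $n$, with the following properties. Put $\varrho=\max\{|v-v_0|,n|u|\}/c_0$.*

*(a) The logits $S_{a,n}$ are $C\varrho^n$-accurate at every admissible state with $\varrho\le\frac12$.*

*(b) For all complex $(v,u)$, the homogeneous part of $S_{a,n}$ of degree $j$ in $(v-v_0,u)$ has modulus at most $C\varrho^j$.*

*(c) The logits $\ln p(a)+\zeta(v)\cdot a$ are $C/\tau$-accurate at admissible states with $|v-v_0|\le c_0/2$ and $\tau\ge2/c_0$. At these states the mean step of $\pi^*$ is $-v+O(1/\tau)$. Up to a term independent of $a$, $S_{a,n}(v,0)$ is the Taylor polynomial of these logits at $v_0$.*

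**Step (ii).** Fix an integer $N\ge1$ and $\gamma\in(0,1]$, and let $R=\lceil|v_0|\rceil+\rho+1$. The *tube* consists of the admissible states with
$$\tau>N,\qquad |v-v_0|\le\gamma(N/\tau)^{1/3}.$$
The *box* consists of all $(x,\tau)$ with $x\in\mathbb Z^d$, $1\le\tau\le N$ and $|x|\le RN$.

**Lemma 2.** *Suppose that, for each $\tau\le T$, the mean step of $\pi_f$ is within $\gamma N/(4\tau)$ of $-v$ on the tube, and that $\Delta(x,\tau)\le\Delta_\tau$ on the tube and the box. Then*
$$D_f\le\sum_{\tau=1}^T\Delta_\tau+C_\gamma e^{-c_\gamma N},$$
*where $c_\gamma,C_\gamma>0$ do not depend on $N$ or $T$.*

Nothing is assumed outside the tube and the box. This matters because a polynomial policy may behave arbitrarily badly there.

**Step (iii).** The expansion of Lemma 1 fails for small $\tau$. We repair it by interpolation without disturbing it for large $\tau$. Let $\|q\|_1$ denote the sum of the absolute values of the coefficients of $q$.

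**Lemma 3.** *Let $\gamma=c_0/2$. For all sufficiently large $N$ there are real polynomials $q_a(x,u)$, of degree $O(N)$ in each variable and with $\|q_a\|_1\le N^{CN}$, such that $q_a(x,1/\tau)=\ln\pi^*(a|x,\tau)$ on the box and the logits $q_a(x,1/\tau)$ are $Ce^{-cN}/\tau$-accurate on the tube.*

These polynomials do not depend on $T$.

**Step (iv).** The circuit computes Fourier series in its encoded angles. In terms of the inputs, the basic features are
$$\frac{\sin\arctan(\lambda x_i)}{\lambda}=\frac{x_i}{\sqrt{1+\lambda^2x_i^2}},\qquad \frac{\cos\arctan(\tau/\lambda)}{\lambda}=\frac1{\sqrt{\tau^2+\lambda^2}}. \tag{3}$$
For small $\lambda$ these approach $x_i$ and $1/\tau$. We call their products the *rational features* of the circuit.

**Lemma 4.** *Let $q(x,u)$ be a real polynomial of degree at most $m\ge1$ in each variable, with $\|q\|_1\le S$. Let $S,X\ge1$ and $0<\eta\le1$. There is a one-qubit remaining-time circuit with $O(m^{d+1})$ layers such that*
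$$|\omega\langle Z\rangle-q(x,1/\tau)|\le\eta\qquad(|x|\le X,\ \tau\ge1),$$
*and $\ln\omega=O\big(m\ln(mS/\eta)+m^2\ln(2X)\big)$.*

*Proof of Theorem 1.* Apply Lemma 4 to each $q_a$ of Lemma 3, with $X=R(N+T)$ and $\eta=e^{-N}/T$. With two actions, apply it to their difference. This gives $L=O(N^{d+1})$ and $\ln\omega=O(N^2\ln(NT))$.

For $\tau\le T$, the resulting logits are $Ce^{-cN}/\tau$-accurate on the tube and the box. By (F1) and Lemma 1(c), their mean step on the tube is within $C/\tau$ of $-v$. This is at most $\gamma N/(4\tau)$ once $N$ is large. Lemma 2 and (F1) now give
$$D_f\le Ce^{-2cN}\sum_{\tau\ge1}\tau^{-2}+C_\gamma e^{-c_\gamma N}.$$
Taking $N=\lceil C\ln(1/\delta)\rceil$ with $C$ large proves the theorem. ∎

**Obtaining the parameters.** The proof is constructive. The coefficients of $S_{a,n}$ follow from Gaussian integrals and operations on truncated power series. The values on the box follow from the backward recursion for $G$ on $O(N^{d+1})$ states. The gate angles are then read off from Fourier coefficients. No step runs through the $T$ time steps, and $T$ enters only through the choice of $\lambda$ and $\omega$.

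### 3.3 Results for a single data-uploading layer

Consider the simple walk and the one-layer circuit
$$U=R_X\big(\arctan(-x/T)\big)\,R_Z(\pi/2)\,R_Y(\pi/2)\,R_X(\arctan\tau),\qquad\omega=2T. \tag{4}$$

**Proposition 1.** *The policy (4) satisfies $\sup_T D(P_f\Vert P_W)<\infty$ for every $\epsilon$ and $s$.*

*Proof.* With $\alpha=\arctan\tau$, the first three gates prepare the Bloch vector $(\sin\alpha,\cos\alpha,0)$. The last gate then yields
$$f=-\frac{2x}{\sqrt{1+x^2/T^2}\,\sqrt{1+\tau^2}},\qquad\text{so}\qquad |f+2v|\le|v|(v^2+u^2).$$
By Lemma 1(c), $f^*=-2\operatorname{artanh}v+O(u)$. For $\gamma\le c_0/2$ and $N\ge2/c_0$, it follows that on the tube
$$|f-f^*|\le C(|v|^3+u)\le C(\gamma^3N+1)/\tau .$$
The mean step is within a bound of the same form of $-v$. Fix $\gamma$ small and then $N$ large, so that this bound is at most $\gamma N/(4\tau)$. Then $\Delta=O(\tau^{-2})$ on the tube by (F1), and $\Delta=O(1)$ on the box by (F2). Lemma 2 finishes the proof. ∎

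Thus one layer already contains the leading term $-2x/\tau$ of the optimal policy.

### 3.4 Effects of the time encoding

The original encoding cannot achieve a comparable depth, even with more qubits and with entanglement.

**Theorem 2.** *For the simple walk there are $\delta_0,T_0>0$ such that the following holds for $T\ge T_0$. Let $f=\omega\langle O\rangle$ with $\|O\|\le1$ and $\omega\ge1$, measured on a circuit with any number of qubits. Suppose that $t$ enters only through $L$ gates $\exp[-i\arctan(\lambda_jt)\sigma_j/2]$, with real $\lambda_j$ and Pauli operators $\sigma_j$. If $D(P_f\Vert P_W)\le\delta_0$, then*
$$L+\ln\omega>T^{1/9}.$$
*The same holds if, for each $x$, $f$ is a Fourier series in $\arctan(\lambda t)$ with maximal frequency $L$ and absolute coefficient sum at most $\omega$.*

The last sentence covers the Fourier surrogate of Ref. [1]. The proof is in Appendix B. Its idea is that the features $\arctan(\lambda t)$ are analytic on a disc of radius $T/2$ around the final time, while the optimal policy changes within the last few steps.

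At the same accuracy $\delta_0$, Theorem 1 gives $L=O(1)$ and $\ln\omega=O(\ln T)$. Replacing $t$ by $T-t$ therefore reduces $L+\ln\omega$ exponentially.

### 3.5 Quantum policies compared to classical neural networks

**Theorem 3.** *For the simple walk there are $c,\delta_0,T_0>0$ such that the following holds for $T\ge T_0$. Suppose that for every $x$ the function $\tau\mapsto f(x,\tau)$ is piecewise affine with at most $H$ pieces. If $D(P_f\Vert P_W)\le\delta\le\delta_0$, then*
$$H\ge\min\big\{\sqrt T,\ c(\ln T/\delta)^{1/4}\big\}.$$

The proof is in Appendix B.

Along a line, each ReLU neuron adds at most one breakpoint to each piece created by the earlier layers. Hidden widths $w_1,\dots,w_k$ therefore give $H\le\prod_i(w_i+1)$. For the fully connected networks with two hidden layers used in Ref. [1], the number of parameters is at least $(w_1+1)(w_2+1)\ge H$. The bound allows arbitrary real weights and holds whether the input is $t$ or $\tau$.

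Comparing with Theorem 1 gives two separations.

- At a fixed small $\delta$, the circuit has $O(1)$ parameters, while the network needs $\Omega((\ln T)^{1/4})$.
- At $\delta=1/T$, the circuit has $O(\ln^2T)$ parameters, while the network needs $\Omega((T\ln T)^{1/4})$.

For any fixed number $k$ of hidden layers, the network still needs $\Omega(H^{1/k})$ neurons.

## 4 Conclusions and outlook

We have shown that PQC policies can reproduce the endpoint-reweighted dynamics of any finite-range lattice walk, at a depth polylogarithmic in the inverse accuracy and independent of the horizon. For the simple walk, neither the elapsed-time encoding nor ReLU networks of bounded depth can match this. The explanation refines the Fourier picture of Ref. [1]. Both encodings produce Fourier series in their angles, but only the remaining-time encoding turns these series into the powers of $x/\tau$ and $1/\tau$ that make up the optimal logits.

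The results have four limitations.

- We construct the parameters, but we do not prove that policy-gradient training finds them.
- The output scaling is large. For fixed $\delta$ it is polynomial in $T$, with an exponent that grows as $\delta$ decreases. This is a mild precision requirement in simulation, but estimating a logit on hardware by averaging would take of order $\omega^2$ shots.
- The polynomials $q_a$ are themselves a classical surrogate of the same size. Theorem 3 does not apply to them, to sinusoidal networks, or to ReLU networks of growing depth.
- The constants are not optimized, so we make no prediction for a particular small instance such as $T=20$.

Natural next steps are to reduce $\omega$, to analyze gradient training started from the circuit (4), and to treat weights that depend on the whole path.

## Appendix A: Further details of the analysis via rational features

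### Step (i): Proof of Lemma 1

**Integral representation.** The function $\Phi(z)=\sum_{y\in\Gamma}W(y)e^{-z\cdot y}$ is entire, and it is positive on $\mathbb R^d$. Let $\mathcal V$ be the Voronoi cell at $0$ of $2\pi\Gamma^*$, where $\Gamma^*$ is the dual lattice. For an admissible state with $v$ near $v_0$, Fourier inversion on $\Gamma$ gives
$$G(x+a,\tau-1)=\frac1{\operatorname{vol}\mathcal V}\int_{\mathcal V}\Phi(z)\,e^{z\cdot(x+a)}M(z)^{\tau-1}\,d\theta,\qquad z=\zeta+i\theta,\quad\zeta=\zeta(v).$$
Put $\sigma=\tau^{-1/2}$, substitute $\theta=\sigma w$, and remove positive factors independent of $a$. Then $\pi^*(a)\propto J_a:=\int_{\mathbb R^d}h_a(w)\,dw$, where
$$h_a(w)=p(a)\,\Phi(z)\,e^{z\cdot a+i\theta\cdot x}\,M(z)^{\tau-1}M(\zeta)^{-\tau}$$
for $\sigma w\in\mathcal V$, and $h_a(w)=0$ otherwise.

The equality $|M(\zeta+i\theta)|=M(\zeta)$ holds only for $\theta\in2\pi\Gamma^*$, so on $\mathcal V$ it holds only at $0$. Positivity of $K''$ and compactness give $|M(\zeta+i\theta)|\le M(\zeta)e^{-c\|\theta\|^2}$ on $\mathcal V$, uniformly for real $v$ near $v_0$. Hence, for $\tau\ge2$ and some $\kappa>0$,
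$$|h_a(w)|\le Ce^{-\kappa\|w\|^2}. \tag{5}$$

**Expansion.** Let $A_a(z)=p(a)\Phi(z)e^{z\cdot a}/M(z)$. Because $\nabla K(\zeta)=-v$, Taylor's formula shows that for small $\sigma\|w\|$ the integrand $h_a(w)$ equals
$$g(v,\sigma,w)=A_a(\zeta+i\sigma w)\exp\Big[-\int_0^1(1-r)\,w\cdot K''(\zeta+ir\sigma w)\,w\,dr\Big].$$
Choose $c_1>0$ small, and decrease $\kappa$ if necessary. For each real $w$, the function $g$ is then analytic in complex $(v,\sigma)$ with $|v-v_0|\le c_1$ and $|\sigma|\|w\|\le c_1$, and it obeys the bound (5) there. We also take $c_1$ small enough that $\mathcal V$ contains the ball of radius $c_1$.

Write $g=\sum_jg_j(v,w)\sigma^j$. Cauchy's estimate gives
$$|g_j|\le C(\|w\|/c_1)^je^{-\kappa\|w\|^2}. \tag{6}$$
With $y=2\sigma\|w\|/c_1$, we claim that for all real $w$
$$\Big|h_a(w)-\sum_{j<2n}g_j\sigma^j\Big|\le3C\,y^{2n}e^{-\kappa\|w\|^2}.$$
For $y\le1$, sum the tail of the series using (6). For $y>1$, use (5) together with $|g_j\sigma^j|\le C2^{-j}y^{2n}e^{-\kappa\|w\|^2}$ for $j<2n$.

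Since $g(v,-\sigma,-w)=g(v,\sigma,w)$, the terms with odd $j$ integrate to zero. Set $J_{a,j}(v)=\int g_{2j}\,dw$. These functions are analytic in $v$. They are real for real $v$, because $w\mapsto-w$ then conjugates $g$. Using $\int\|w\|^{2j}e^{-\kappa\|w\|^2}dw\le(Cj)^j$ for $j\ge1$, we obtain
$$\Big|J_a-\sum_{j<n}J_{a,j}(v)u^j\Big|\le(Cnu)^n,\qquad|J_{a,j}(v)|\le(Cj)^j\quad(j\ge1). \tag{7}$$
The leading term is $J_{a,0}(v)=A_a(\zeta)(2\pi)^{d/2}\det K''(\zeta)^{-1/2}$, which is positive at $v_0$.

**Taking logarithms.** On the polydisc $|v-v_0|\le c_0$, $|u|\le c_0/n$, the terms with $1\le j<n$ in (7) sum to at most $\sum_{j\ge1}(Cc_0)^j$ in modulus. For $c_0$ small, the function
$$F_{a,n}(v,u)=\ln\sum_{j<n}J_{a,j}(v)u^j$$
is therefore analytic and bounded by $C$ on this polydisc, uniformly in $n$. Let $S_{a,n}$ be its Taylor polynomial at $(v_0,0)$ of total degree less than $n$.

Cauchy's estimate for $\xi\mapsto F_{a,n}(v_0+\xi(v-v_0),\xi u)$ on $|\xi|\le1/\varrho$ bounds the homogeneous part of degree $j$ by $C\varrho^j$. This proves (b), and it gives $|F_{a,n}-S_{a,n}|\le2C\varrho^n$ for $\varrho\le\frac12$. At such states $\tau\ge2$, and for $c_0$ small (7) gives $|\ln J_a-F_{a,n}|\le C\varrho^n$. This proves (a).

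Finally, $J_{a,0}(v)$ equals $p(a)e^{\zeta\cdot a}$ times a factor independent of $a$. The distribution proportional to $p(a)e^{\zeta\cdot a}$ has mean $\nabla K(\zeta)=-v$. Thus (c) follows from (7) with $n=1$, from (F1), and from $F_{a,n}(v,0)=\ln J_{a,0}(v)$. ∎

### Step (ii): Proof of Lemma 2

Say that the walker *exits at $\tau\ge N$* if this is the first state along its path with $|v-v_0|>\gamma(N/\tau)^{1/3}$. Before an exit, or if none occurs, all states with positive remaining time lie in the tube or the box. They contribute at most $\sum_\tau\Delta_\tau$ to (2).

Initially $v=v_0$. A step $a$ taken at remaining time $j\ge2$ changes $v$ by $(a+v)/(j-1)$. Stop the process at the exit. Up to remaining time $\tau\ge N$, the conditional means of the increments sum in norm to at most
$$\sum_{j>\tau}\frac{\gamma N}{4j(j-1)}=\frac{\gamma N}{4\tau}\le\frac\gamma4\Big(\frac N\tau\Big)^{1/3}.$$
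The martingale increments are bounded by $2\rho/(j-1)$, and $\sum_{j>\tau}(j-1)^{-2}\le2/\tau$. The Azuma–Hoeffding inequality, applied to each coordinate, gives
$$P_f(\text{exit at }\tau)\le2d\exp\big(-c\gamma^2N^{2/3}\tau^{1/3}\big).$$

At an exit $|x|\le C\tau$, so by (F2) the rest of the path contributes at most $C\tau^2$ in expectation. Since $N^{2/3}\tau^{1/3}\ge(N+\tau^{1/3})/2$ for $\tau\ge N$, the total contribution of exits is at most
$$Ce^{-c\gamma^2N/2}\sum_{\tau\ge1}\tau^2e^{-c\gamma^2\tau^{1/3}/2}.$$
The series converges, which proves the lemma. ∎

### Step (iii): Proof of Lemma 3

Take $n=\lfloor c_0N/2\rfloor\ge3$. On the tube $\varrho\le\frac12(N/\tau)^{1/3}$, so by Lemma 1(a) the logits $S_{a,n}$ are $C2^{-n}N/\tau$-accurate there.

**Interpolation in position.** For $1\le j\le N$, let $e_{a,j}(x)$ be the polynomial of degree at most $2RN$ in each coordinate that equals
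$$\ln\pi^*(a|x,j)-S_{a,n}(x/j,1/j)$$
at all integer points with $|x|\le RN$. At these points $\varrho\le CN/j$. By Lemma 1(b) and (F2), the interpolated values are at most $C^N(N/j)^n$ in modulus.

Consider the nodes $-RN,\dots,RN$ and a point $|y|\le R\tau$ with $\tau\ge N$. The absolute values of the Lagrange basis polynomials at $y$ sum to at most
$$\sum_{|k|\le RN}\frac{(2R\tau)^{2RN}}{(RN+k)!\,(RN-k)!}=\frac{(4R\tau)^{2RN}}{(2RN)!}\le\Big(\frac{2e\tau}N\Big)^{2RN}.$$
On the tube $|x|\le R\tau$, and hence
$$|e_{a,j}(x)|\le C^N(N/j)^n(\tau/N)^{2dRN}. \tag{8}$$

**Interpolation in time.** For an integer $Q\ge n$, define
$$\chi_j(u)=(ju)^Q\prod_{\substack{1\le i\le2N\\ i\ne j}}\frac{1-iu}{1-i/j},\qquad q_a(x,u)=S_{a,n}(xu,u)+\sum_{j=1}^Ne_{a,j}(x)\chi_j(u).$$
For integers $1\le\tau\le2N$ we have $\chi_j(1/\tau)=\delta_{j\tau}$. So $q_a$ is exact on the box, and it equals $S_{a,n}$ for $N<\tau\le2N$.

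For $\tau>2N$, each factor $1-iu$ lies in $[0,1]$, and
$$\prod_{i\ne j}\frac1{|1-i/j|}=\frac{j^{2N-1}}{(j-1)!\,(2N-j)!}\le\frac{(2j)^{2N-1}}{(2N-1)!}\le e^{2N}.$$
Combine this with (8) and $(N/j)^n(j/N)^Q\le1$. On the tube the correction term is then at most
$$C_1^N(N/\tau)^{Q-2dRN},$$
where $C_1\ge1$ does not depend on $Q$. Choose $Q=2dRN+1+\lceil N\log_2(eC_1)\rceil$. Since $N/\tau<\frac12$, the correction is at most $e^{-N}N/\tau$. This proves the accuracy claim, and all degrees are $O(N)$.

**Coefficients.** By Lemma 1(b) and Cauchy's estimate, the coefficients of $S_{a,n}$ in $(v-v_0,u)$ are at most $C(n/c_0)^n$. Each monomial in $(xu-v_0,u)$, each Lagrange basis polynomial and each $\chi_j$ is a product of $O(N)$ linear or bilinear factors with coefficients of size $O(N^2)$. The interpolated values are at most $N^{CN}$. Submultiplicativity of $\|\cdot\|_1$ gives $\|q_a\|_1\le N^{CN}$. ∎

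### Step (iv): Proof of Lemma 4

**From polynomials to Fourier series.** Choose $\lambda>0$ with $\lambda^2=\eta/[(d+1)mSX^{dm+3}]$. Set $\vartheta_0=\arctan(\tau/\lambda)$ and $\vartheta_i=\arctan(\lambda x_i)$.

The features (3) differ from $x_i$ and $1/\tau$ by at most $\lambda^2X^3/2$. They lie in $[-X,X]^d\times[0,1]$, where the partial derivatives of $q$ are at most $mSX^{dm}$. Substituting them into $q$ therefore changes its value by at most $\eta/2$.

The result of the substitution is a real trigonometric polynomial
$$g(\vartheta)=\sum_{k\in\{-m,\dots,m\}^{d+1}}b_k\cos\alpha_k,\qquad\alpha_k=k\cdot\vartheta+\varphi_k,$$
with $b_k\ge0$ and $\sum_kb_k\le B:=S\lambda^{-(d+1)m}$.

**From Fourier series to one qubit.** Order the frequencies $k$ along a path that snakes through the grid, so that consecutive frequencies differ by a signed unit vector. With $\omega=2B^2/\eta$, take the ordered product
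$$U=\prod_kR_X(\alpha_k)^\dagger\,R_Y(b_k/\omega)\,R_X(\alpha_k).$$
Between two consecutive $R_Y$ gates stand only a constant rotation and one gate $R_X(\pm\vartheta_i)$. The latter is an encoding gate, with the sign absorbed into its input scaling. The two ends of the product need $O(m)$ further encoding gates.

A block with zero input scaling encodes nothing, and by the Euler decomposition two such blocks realize any constant one-qubit gate. Hence $U$ fits into $O(m^{d+1})$ layers.

The $k$-th factor rotates the Bloch sphere by the angle $b_k/\omega$ about the axis $(0,\cos\alpha_k,-\sin\alpha_k)$. Expand the product of these rotations, applied to $(0,0,1)$. In the first component, the term of order zero vanishes and the term of order one is $g(\vartheta)/\omega$. The remaining terms sum to at most
$$e^{B/\omega}-1-B/\omega\le(B/\omega)^2 .$$
A final constant rotation moves the first component to the $Z$ axis, so $|\omega\langle Z\rangle-g|\le B^2/\omega=\eta/2$. The bound on $\ln\omega$ follows from the choices of $\lambda$ and $B$. ∎

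## Appendix B: Proofs of the lower bounds

In this appendix we consider only the simple walk. We first express $D_f$ in terms of the states visited by the *target* dynamics.

**Lemma 5.**

*(a) $\mathbb E_{P_W}\min\{1,\Psi\}\le4D_f$.*

*(b) On admissible states with $|x|\le2\sqrt\tau$, the function $f^*$ is bounded and tends to $0$ as $\tau\to\infty$. On these states $\Delta\ge c\min\{1,(f-f^*)^2\}$.*

*(c) Let $\tau\le T/2$. Under $P_W$, an admissible state with $|x|\le\min\{\tau,2\sqrt\tau\}$ is visited with probability between $c/\sqrt\tau$ and $C/\sqrt\tau$. For odd $\tau'<\tau$, the states $(-1,\tau)$ and $(-1,\tau')$ are both visited with probability at most $C/\sqrt{\tau'(\tau-\tau')}$.*

*Proof.* (a) The Donsker–Varadhan inequality states that $\mathbb E_{P_f}h\le D_f+\ln\mathbb E_{P_W}e^h$ for every function $h$. Taking $h=-\Psi$ and using (2) gives
$$2D_f\ge-\ln\mathbb E_{P_W}e^{-\Psi}\ge\mathbb E_{P_W}(1-e^{-\Psi})\ge\tfrac12\,\mathbb E_{P_W}\min\{1,\Psi\}.$$

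(b) Lemma 1(c) gives $f^*=-2\operatorname{artanh}v+O(u)$ for all but finitely many of these states. The lower bound on $\Delta$ follows from Pinsker's inequality, since the logistic function is increasing and has a derivative bounded below on bounded sets.

(c) Let $\beta_n$ be the distribution of the symmetric walk after $n$ steps, and let $\psi(y)=W(y)[p(+1)/p(-1)]^{y/2}$. A path has $P_W$-probability proportional to $\psi(x_T)$. The probability of visiting $(x,\tau)$ is therefore
$$\frac{\beta_{T-\tau}(x)\sum_y\psi(y)\beta_\tau(y-x)}{\sum_y\psi(y)\beta_T(y)}.$$
For the two states, the numerator becomes $\beta_{T-\tau}(-1)\,\beta_{\tau-\tau'}(0)\sum_y\psi(y)\beta_{\tau'}(y+1)$.

We have $\psi(0)=1$ and $\sum_y\psi(y)<\infty$. By Stirling's formula, $\beta_n\le C/\sqrt n$ everywhere, and $\beta_n(x)\ge c/\sqrt n$ for $|x|\le\min\{n,2\sqrt n\}$ of the parity of $n$. All the claims follow. ∎

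### Proof of Theorem 2

**Analytic continuation.** Let $F(z)$ be the logit at $x=-1$ and $t=T-z$. For complex $|z|\le T/2$, the number $y=\lambda_jt$ satisfies $|\operatorname{Im}y|\le|y|/2$. Hence
$$|\operatorname{Im}\arctan y|=\frac14\ln\frac{1+|y|^2+2|\operatorname{Im}y|}{1+|y|^2-2|\operatorname{Im}y|}\le\frac{\ln3}4<1 .$$
Each time-encoding gate and its inverse thus continue analytically with norm at most $e^{1/2}$. So $F$ is analytic on this disc and $|F|\le\omega e^L$. The same bound holds for the Fourier series in the statement. Putting
$$\Lambda(r)=\ln\max\Big\{1,\max_{|z|\le r}|F(z)|\Big\},$$
we have $\Lambda(T/2)\le L+\ln\omega$.

**Good times.** Call an odd $\tau\le T/2$ *good* if $|F(\tau)-f^*(-1,\tau)|\le s$, and *bad* otherwise. By Lemma 5(b), $|F|\le B$ at good times, for a constant $B\ge1$. By Lemma 5(a, b), the target dynamics visits $x=-1$ at some bad time with probability at most $C\delta_0$. For small $\delta_0$ this has two consequences.

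First, $f^*(-1,1)=4s+\ln[p(+1)/p(-1)]\ge4s$, while $|f^*(-1,\tau_1)|\le s$ for some fixed odd $\tau_1$. By Lemma 5(c), both $1$ and $\tau_1$ are good. Therefore
$$|F(1)-F(\tau_1)|\ge s. \tag{9}$$

Second, for $40\le r\le T/2$ the interval $[r/2,r]$ contains at least $r/8$ good times. Otherwise it contains at least $r/4-1-r/8\ge r/10$ bad times. Let $V$ count the visits to $x=-1$ at these times. Lemma 5(c) gives $\mathbb EV\ge c\sqrt r$ and $\mathbb EV^2\le Cr$. Thus $P_W(V>0)\ge(\mathbb EV)^2/\mathbb EV^2\ge c$, which is impossible for small $\delta_0$.

**Passing to a smaller disc.** Let $r\ge40$ with $300r\le T/2$, and let $1\le k\le r/8$. Taking every $\lfloor r/(8k)\rfloor$-th good time in $[r/2,r]$ yields $k$ nodes $z_i$ with spacing at least $r/(8k)$. On $|z|\le r$, the Lagrange interpolant $I$ of $F$ at these nodes satisfies
$$|I(z)|\le B\sum_{j=1}^k\frac{(16k)^{k-1}}{(j-1)!\,(k-j)!}=B\,\frac{(32k)^{k-1}}{(k-1)!}\le Be^{5k}.$$
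Hermite's remainder formula reads
$$F(z)-I(z)=\frac1{2\pi i}\oint_{|\xi|=300r}\prod_{i=1}^k\frac{z-z_i}{\xi-z_i}\;\frac{F(\xi)}{\xi-z}\,d\xi .$$
It gives $|F-I|\le2(2/299)^ke^{\Lambda(300r)}\le2e^{-5k+\Lambda(300r)}$. Choosing $k=\lfloor\Lambda(300r)/10\rfloor+1$, we obtain
$$\Lambda(r)\le\tfrac12\Lambda(300r)+C_2,\qquad C_2=\ln(Be^5+2), \tag{10}$$
provided that this $k$ is at most $r/8$.

**Iteration.** Suppose that $L+\ln\omega\le T^{1/9}$. Let $J=\lceil\frac19\log_2T\rceil$ and $r_j=300^{-j}T/2$. Since $300<2^9$, we have $r_J\to\infty$ as $T\to\infty$.

We claim that $\Lambda(r_j)\le2^{J-j}+2C_2$ for $0\le j\le J$. This holds for $j=0$. If it holds for $j-1$, then for large $T$ the value of $k$ at $r=r_j$ satisfies
$$k\le\frac{2^{J-j+1}+2C_2}{10}+1\le\frac{300^{J-j}r_J}8=\frac{r_j}8 .$$
So (10) applies and gives the claim for $j$.

Consequently $|F|\le e^{1+2C_2}$ on $|z|\le r_J$. Cauchy's estimate yields $|F(1)-F(\tau_1)|\le C/r_J$, which contradicts (9) for large $T$. ∎

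### Proof of Theorem 3

Assume that $H\le\sqrt T$, since otherwise there is nothing to prove. Consider the powers of two $m$ with $T^{2/3}\le m\le T/4$. Their number $k$ is at least $c\ln T$. For each such $m$, consider the window of admissible states with
$$m<\tau\le2m,\qquad\sqrt m\le x\le2\sqrt m .$$

**Curvature of the target.** Apply Lemma 1 with $n=6$. On the window, $f^*=S(x/\tau,1/\tau)+O(m^{-3})$, where $S=S_{+1,6}-S_{-1,6}$ is a fixed polynomial with $S(v,0)=-2v+O(v^3)$.

At fixed $x$, the term $-2v$ has second derivative $-4x/\tau^3$ in $\tau$, of modulus at least $\frac12m^{-5/2}$. Every other monomial contributes $O(m^{-3})$. Hence, for large $T$ and any three states of the window at spacing $2\ell\ge2$,
$$|f^*(x,\tau+2\ell)-2f^*(x,\tau)+f^*(x,\tau-2\ell)|\ge\ell^2m^{-5/2}. \tag{11}$$

**Marked states.** Fix $x$ and take $\ell=\lfloor m/(24H)\rfloor$, which is at least $1$ for large $T$. Cut the $m/2$ admissible times into consecutive groups of $3\ell$, discarding any remainder. There are at least $4H$ groups, so $f(x,\cdot)$ is affine on at least three quarters of them.

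Each such group splits into $\ell$ triples of spacing $2\ell$, giving at least $m/16$ disjoint triples in total. The second difference of $f$ vanishes on each triple. By (11), one state of the triple satisfies
$$|f-f^*|\ge\tfrac14\ell^2m^{-5/2}\ge cH^{-2}m^{-1/2}.$$
Mark this state. By Lemma 5(b), it has $\Delta\ge cH^{-4}/m$. Each window contains at least $cm^{3/2}$ marked states.

**Summation over windows.** Define
$$\Xi=\sum_m\frac1m\,\#\{\text{marked states visited in window }m\}.$$
Then $0\le\Xi\le k$ and $\Psi\ge cH^{-4}\Xi$. Lemma 5(c) gives $\mathbb E_{P_W}\Xi\ge ck$. By concavity,
$$\min\{1,cH^{-4}\Xi\}\ge\frac\Xi k\min\{1,cH^{-4}k\}.$$
Lemma 5(a) now yields
$$D_f\ge c\min\{1,H^{-4}\ln T\}.$$
If $D_f\le\delta\le\delta_0$ with $\delta_0$ smaller than this constant $c$, then $H^4\ge c\ln T/\delta$. ∎
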